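\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newenvironment{proof}{\par\noindent{\bf proof:}\ }{\hfill$\square$\par\medskip}

\newcommand{\Res}{\mathop{\rm Res}}
\newcommand{\genus}{\mathfrak g}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\Wb}{\overline W}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\T}{\Theta}

\begin{document}

\begin{center}
{\large\bf Topological recursion on a Schr\"odinger equation\\ from one commutator}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
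Chekhov, Eynard and Marchal attached a topological recursion to the quantum curve
$\hbar^2\psi''=U\psi$, with $U$ a polynomial of even degree. Their main theorem says that
the recursion produces symmetric meromorphic solutions of the loop equations of the
$\beta$-ensemble, with poles only at the Bethe roots, decaying at infinity and normalized
on $\A$-cycles. We give a short proof. We solve each loop equation directly, as a first
order differential equation. One Virasoro commutator then shows that the solution is
symmetric and that it has no logarithms at the Bethe roots. The recursion itself follows
from Cauchy's formula. The Bergman kernel and all higher correlators are obtained in a
single induction, for generic and degenerate curves alike.

\tableofcontents

\section{Introduction}

\subsubsection*{Loop equations and quantum curves}

The loop equations of the hermitian matrix model are solved by the topological recursion
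of \cite{Eyn,EO} on an algebraic curve $y^2=U(x)$. For the $\beta$-ensemble, expanded at
fixed $\hbar\propto(\sqrt\beta-1/\sqrt\beta)/N$, this curve is replaced by a Schr\"odinger
equation. The case of a wave function $\psi$ with finitely many zeroes was treated in
\cite{EM}. The case of infinitely many zeroes is the subject of \cite{CEM}, and a sectorwise
variant was developed in \cite{CEM2}.

The main result of \cite{CEM} consists of its Theorems 5.2--5.5, together with their
counterparts for the Bergman kernel $B$. It is Theorem \ref{main} below. The proof in
\cite{CEM} studies three kernels $K,G,B$ and the cuts of the first two. It derives a second
loop equation for $B$ with the Gelfand--Dikii operator. It then proves symmetry by three
different computations: one for $B$, one for $W_3^{(0)}$, and one for the other correlators,
in which the recursion is inserted into itself and two contours are exchanged.

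\subsubsection*{The method}

We work in the opposite order, and use no kernel until the last step. Each loop equation
reads
$$
DW+Q=\hbox{polynomial of degree}\le d-2,\qquad D=\hbar\,\psi^{-2}\,\partial\,\psi^2,
$$
where $2d=\deg U$ and $Q$ is made of earlier correlators. It has at most one normalized
solution, given by a quadrature. Two things remain to be checked. The quadrature must create
no logarithm at the zeroes of $\psi$, and the result must be symmetric. Both follow from
one identity, Proposition \ref{comm}.

The first point does need a proof. In \cite[Appendix B]{CEM} it is read off from the Taylor
coefficients of $K$ at a zero of $\psi$. However, the coefficient of order two already
contains a logarithm, so a cancellation has to be established. We also prove the bounds at
infinity which make all the integrals converge. The only outside result we use, beyond
elementary complex analysis, is the classical asymptotic behaviour of $\psi$.

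\subsubsection*{Link with earlier work}

The Virasoro form of the $\beta$-ensemble loop equations is classical, see for instance
\cite{AMOS}. The principle that constraints closed under commutators have a symmetric
solution is due to Kontsevich and Soibelman \cite{KS}. It is proved by direct computation in
\cite{ABCO}, and is used with a refinement parameter, for Whittaker vectors, in \cite{BBCC}.
Our proof of symmetry follows this principle. We do not invoke the existence theorem for
Airy structures: here there are infinitely many poles, the normalization is global, and $D$
has a cokernel at every pole. (A related lack of locality is discussed in \cite{Osu}.)

The idea of applying $D$ in two variables comes from the proof that $B$ is symmetric in
\cite[Theorem 4.11]{CEM}; see also \cite[Section 4.2]{CER}. That computation is the lowest
case of Proposition \ref{comm}. What we add is its use at all orders, and the residue
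argument which removes the logarithms.

\section{Schr\"odinger equation and cycles}

\subsection{Sectors and sheets}

Let $\hbar\neq0$, let $U$ be a polynomial of degree $2d\ge2$, and let $V'$ be the polynomial
part of $2\sqrt U$ at infinity. Let $u(x)$ be the leading monomial of $V(x)/\hbar$. The
half-lines ${\rm Re}\,u=0$ cut the plane into sectors $S_0,\dots,S_{2d+1}$, with
${\rm Re}\,u>0$ in $S_0$. Let $\hat S_k$ be the open sector formed by $S_k$ and its two
neighbours.

We use the following theorem \cite{HS,Sib}. For each $k$, the equation
$\hbar^2\psi''=U\psi$ has a solution $\psi_k$ which decays in $S_k$ and satisfies
$\psi_k=e^{\pm V/2\hbar}x^{c_k}(1+o(1))$, with one fixed sign, uniformly on closed
subsectors of $\hat S_k$.

Fix $\psi=\psi_0$, call its zeroes the Bethe roots, and put
$$
\Omega=\{\psi\neq0\},\qquad Y=\hbar\,\psi'/\psi,\qquad \omega=Y+V'/2,\qquad
D=\hbar\partial+2Y=\hbar\,\psi^{-2}\,\partial\,\psi^2 .
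$$
Thus $Y^2+\hbar Y'=U$. Write $\psi$ in the basis $\psi_k,\psi_{k+1}$. We see that in $S_k$
it behaves like $e^{\eta V/2\hbar}$ times a power of $x$, for some sign $\eta$, and is either
exponentially {\bf small} or exponentially {\bf large}. If it is small, this behaviour
extends to $\hat S_k$.

Let $d-\genus$ be the number of small sectors. As in \cite{CEM}, we assume that the genus
$\genus$ is $\ge0$. Then $2\genus+2$ of the half-lines border no small sector. We call them
{\bf branch lines}; the roots can accumulate only in their directions. The sign
$\eta=\eta(x)$ is constant between consecutive branch lines (on those lines, define it
arbitrarily). The {\bf physical sheet} is the region $\eta=-1$.

\begin{definition}
A closed set $\Gamma\subset\mathbb C$ is admissible if it contains no root and, outside some
disc, stays at a positive angular distance from the branch lines. For functions of $n$
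variables, $f\prec\mu$ means that $|f|\le C_\Gamma\,\mu$ on $\Gamma^n$ for every admissible
$\Gamma$. We put
$$
\ang x=1+|x|,\qquad w(x)=\ang x^{-1+\eta(x)/2}.
$$
\end{definition}

The weight $w$ is integrable at infinity in the physical sheet, and $w^2\le\ang x^{-1}$
everywhere. Cauchy's estimate applied to the asymptotics of $\log\psi$ gives
\begin{equation}\label{Yasym}
Y-\eta V'/2\prec\ang x^{-1}.
\end{equation}

\subsection{Cycles and the inverse of $D$}

The cycles $\A_1,\dots,\A_\genus$ are fixed paths in $\Omega$ whose two ends lie in large
sectors of the physical sheet. The degenerate cycles $\hat\A_{\genus+1},\dots,\hat\A_{d-1}$
join $\infty_0$, the infinity of $S_0$, to each of the other small sectors. All unbounded
paths are taken to be radial near infinity. For a function $r$, put
$$
\hat r(x)=\frac1{\hbar\psi^2(x)}\int_{\infty_0}^x\psi^2r,\qquad
\ell_\alpha(r)=\int_{\A_\alpha}\hat r\quad(\alpha\le\genus),\qquad
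\ell_\alpha(r)=\int_{\hat\A_\alpha}\psi^2r\quad(\alpha>\genus).
$$
Let $\PP$ be the space of polynomials of degree $\le d-2$. As in \cite[Section 3.3]{CEM}, we
assume that $\PP$ has a basis $h_\alpha$ with $\ell_\alpha(h_\beta)=\delta_{\alpha\beta}$;
the recursion is not defined otherwise. The first kind functions are
$v_\alpha=\hat h_\alpha$. We set
\begin{equation}
Rr=\hat r-\sum_{\alpha=1}^{d-1}\ell_\alpha(r)\,v_\alpha .
\end{equation}
Notice that $R$ vanishes on $\PP$. Let $\HH$ be the space of holomorphic functions
$f\prec w$ on $\Omega$ whose $\A$-periods $\int_{\A_\alpha}f$ vanish.

\begin{lemma}[existence]\label{exist}
Let $\mu=w$ or $\mu=\ang x^{-2}$. Let $r\prec\ang x^d\mu$ be holomorphic on $\Omega$, and
suppose that $\psi^2r$ has no residues. Then
$$
Rr\in\HH,\qquad Rr\prec\mu,\qquad D\,Rr-r\in\PP .
$$
The constant $C_\Gamma$ for $Rr$ is at most a fixed multiple of the constant for $r$ on a
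larger admissible set, both independent of $r$.
\end{lemma}
\begin{proof}
in appendix \ref{app}.
\end{proof}

\begin{lemma}[uniqueness]\label{uniq}
The operator $\Lambda=\partial^{d-1}D$ is injective on $\HH$.
\end{lemma}
\begin{proof}
If $\Lambda f=0$, then $h=Df\in\PP$ and $\hbar(\psi^2f)'=\psi^2h$. Since $\psi^2f\to0$ in
every small sector, we have $f=\hat h$, and $\ell_\alpha(h)=0$ for $\alpha>\genus$. For
$\alpha\le\genus$, $\ell_\alpha(h)$ is an $\A$-period of $f$, so it also vanishes. Hence $h=0$.
\end{proof}

\subsection{Divided differences}

For a function $f$ of one variable, put
\begin{gather}
\delta f(x,y)=\frac{f(x)-f(y)}{x-y},\qquad (\nu_xf)(y)=\partial_y\,\delta f(x,y),\nonumber\\
\T f=(\partial_y-\partial_x)\,\delta f=\frac{2\,\delta f-f'(x)-f'(y)}{x-y}.\label{Theta}
\end{gather}
If $f$ is holomorphic on $\Omega$, these are holomorphic on $\Omega^2$.

\begin{lemma}\label{diff}
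If $f\prec w$ is holomorphic on $\Omega$, then $(\nu_xf)(y)\prec\ang x^{-1}w(y)$. If
$f=Y-\sigma V'/2$ with $\sigma=\pm1$, then $(\nu_xf)(y)\prec\ang x^dw(x)w(y)$ for $y$ in the
region $\eta=\sigma$.
\end{lemma}
\begin{proof}
in appendix \ref{app}.
\end{proof}

\section{Kernels and correlators}

\subsection{Definitions}

Choose disjoint simple contours $\CC_i\subset\Omega$, one for each branch line. Each comes from
infinity in a sector adjacent to its line and returns in the other, turning counterclockwise
around the region it encloses. These regions are disjoint and contain all the roots. Their
common exterior $\Omega_0$, which is simply connected, contains all the cycles. Write
$\CC=\sum_i\CC_i$. The recursion kernel and the Bergman kernel are
\begin{equation}\label{K}
K(x,z)=R\Big[\frac1{z-\cdot}\Big](x),\qquad
B(x,z)=-\frac12\,\partial_z\big(2Y(z)-\hbar\partial_z\big)K(x,z),
\end{equation}
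where the paths of integration in $R$ lie in $\Omega_0$ and avoid $z$.

We write $W^{(g)}(J)=W^{(g)}_{|J|}(J)$ for a list of variables $J$, and say that this function
has {\bf type} $(g,|J|)$. Functions with $g<0$ are zero.

\begin{definition}[\cite{CEM}]
Put $W_1^{(0)}=\omega$ and $W_2^{(0)}=B$. For the other types, and variables in $\Omega_0$, put
\begin{equation}\label{rec}
W^{(g)}(x,J)=\frac1{2i\pi}\oint_\CC dz\,K(x,z)\Big(\Wb^{(g-1)}(z,z,J)
+\sum_{h,\,I\subset J}{}^{\!\!\prime}\ W^{(h)}(z,I)\,W^{(g-h)}(z,J\setminus I)\Big).
\end{equation}
The prime excludes the terms with a factor of type $(0,1)$. We have set $\Wb=W$, except that
$$
\Wb_2^{(0)}(x,y)=B(x,y)-\frac1{2(x-y)^2},\qquad \Wb_1^{(0)}=Y.
$$
\end{definition}

For every type except $(0,1)$, introduce the source
\begin{align}\label{Q}
Q^{(g)}(x;J)={}&\Wb^{(g-1)}(x,x,J)+\sum_{h,\,I\subset J}{}^{\!\!\prime}\
\Wb^{(h)}(x,I)\,\Wb^{(g-h)}(x,J\setminus I)\nonumber\\
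&+\sum_{x_j\in J}\partial_{x_j}\frac{\Wb^{(g)}(x,J\setminus x_j)-\Wb^{(g)}(J)}{x-x_j},
\end{align}
and set
\begin{equation}\label{E}
E^{(g)}(x;J)=D_x\Wb^{(g)}(x,J)+Q^{(g)}(x;J),\qquad E^{(0)}(x;\emptyset)=U(x).
\end{equation}
We assign to $Q^{(g)}(x;J)$ and $E^{(g)}(x;J)$ the type $(g,|J|+1)$.

\subsection{Main theorem}

\begin{theorem}\label{main}
The recursion \eqref{rec} is well defined. For $(g,n)\neq(0,1)$, the function $\Wb_n^{(g)}$
extends meromorphically to $\mathbb C^n$ and has the following properties.
\begin{enumerate}
\item It has poles only where a variable is a Bethe root, and it has no residues if $n\ge2$.
\item In each variable it is $O(x_i^{-2})$ in all sectors, and its $\A$-periods vanish.
\item It satisfies the loop equation: $E^{(g)}(x;J)$ is a polynomial in $x$ of degree $\le d-2$.
\item It is symmetric in all its variables.
\end{enumerate}
\end{theorem}

\begin{remark}\rm\small
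In \cite{CEM}, $K$ is printed with $1/(\cdot-z)$. The sign in \eqref{K} is the one which gives
$B$ the pole $+1/(2(x-y)^2)$ stated there. Also, $W_1^{(g)}$ may have residues, which is why
the $\A$-cycles are fixed as paths.
\end{remark}

\section{The commutator of two loop equations}

\begin{proposition}\label{comm}
Let $\Wb_n^{(g)}$ be any symmetric holomorphic functions on $\Omega^n$ with $\Wb_1^{(0)}=Y$, and
define $E$ by \eqref{Q} and \eqref{E}. Then
\begin{equation}\label{key}
D_yE^{(g)}(x;y,J)-D_xE^{(g)}(y;x,J)=\T E^{(g)}(\,\cdot\,;J)-T(x;y,J)+T(y;x,J),
\end{equation}
where
\begin{align*}
T(x;y,J)={}&E^{(g-1)}(x;y,y,J)+2\sum_{(h,I)\neq(0,\emptyset)}\Wb^{(h)}(y,I)\,
E^{(g-h)}(x;y,J\setminus I)\\
&+\sum_{x_j\in J}\partial_{x_j}\frac{E^{(g)}(x;y,J\setminus x_j)-E^{(g)}(x;J)}{y-x_j}.
\end{align*}
\end{proposition}

\begin{proof}
Consider the families $F=(F(J))_{|J|\ge0}$ of symmetric holomorphic functions on
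$\Omega^{|J|}$, with values in formal Laurent series in $\epsilon$. They form a commutative
algebra under $(FG)(J)=\sum_{I\subset J}F(I)\,G(J\setminus I)$. For fixed $x\in\Omega$ it has
the derivations
$$
(\Delta_xF)(J)=F(x,J),\qquad \Delta'_x=\partial_x\Delta_x,\qquad
N_x=\sum_j\ (\nu_x\hbox{ acting on }x_j).
$$
All the $\Delta$'s and their derivatives commute. With $q=\delta\Delta=(\Delta_x-\Delta_y)/(x-y)$,
we have
$$
[\Delta_y,N_x]=\partial_yq,\qquad [N_y,N_x]=\T N.
$$
The first relation is immediate from the definitions. For the second, it is enough to check that
$[\nu_y,\nu_x]=\T\nu$. By Cauchy's formula, we may test this on the functions
$f_\lambda(t)=1/(t-\lambda)$. With $a_x=1/(x-\lambda)$ one has
$\nu_xf_\lambda=a_x\partial_\lambda f_\lambda$, and therefore
$$
[\nu_y,\nu_x]f_\lambda=[a_x\partial_\lambda,a_y\partial_\lambda]f_\lambda
=a_xa_y(a_y-a_x)\,\partial_\lambda f_\lambda=(\T a)\,\partial_\lambda f_\lambda ,
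$$
as required.

Now put $L_x=\epsilon^2\Delta_x^2+\epsilon\hbar\Delta'_x+\epsilon N_x$. The relations above give
\begin{equation}\label{vir}
[L_y,L_x]=2\epsilon^3(\Delta_y\partial_yq-\Delta_x\partial_xq)
+\epsilon^2\hbar(\partial_y^2-\partial_x^2)q+\epsilon^2\,\T N=\epsilon\,\T L .
\end{equation}
For the last equality, insert $\partial_yq=(q-\Delta'_y)/(x-y)$ and
$\partial_xq=(\Delta'_x-q)/(x-y)$ in the first term and compare with \eqref{Theta}; in the second
term use $\delta(\Delta')=(\partial_x+\partial_y)q$.

Take $F(J)=\sum_g\epsilon^{g-1}\Wb^{(g)}(J)$ and $F(\emptyset)=0$, so that $e^F(J)$ is a finite
sum of products. Leibniz's rule gives $L_xe^F=E_xe^F$, where
$E_x(J)=\sum_g\epsilon^gE^{(g)}(x;J)$. It also gives
$$
e^{-F}L_yL_xe^F=E_xE_y+\epsilon\big(\epsilon\Delta_y^2+2\epsilon(\Delta_yF)\Delta_y
+\hbar\Delta'_y+N_y\big)E_x .
$$
The coefficient of $\epsilon^{g+1}$ in the last term, evaluated at $J$, is
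$D_yE^{(g)}(x;y,J)+T(x;y,J)$. Antisymmetrize in $x,y$ and use \eqref{vir}.
\end{proof}

Write $f(x,y)\equiv0$ if $f$ is the sum of a polynomial of degree $\le d-2$ in $x$ and a
polynomial of degree $\le d-2$ in $y$, with coefficients holomorphic on $\Omega$ in the other
variable. We will use that
\begin{equation}\label{deg}
\T p\equiv0\qquad\hbox{for every polynomial $p$ of degree}\le2d .
\end{equation}
Indeed, $\T p$ is antisymmetric and of total degree $\le 2d-2$. Each of its monomials $x^ay^b$
therefore has $a\neq b$, and so $\min(a,b)\le d-2$.

\section{Proof of the main theorem}

\subsection{Solving the loop equations}

We leave \eqref{K} and \eqref{rec} aside for the moment, and construct functions with
properties 1--4 by the rule
\begin{equation}\label{sol}
\Wb^{(g)}(x,J)=-R\big[Q^{(g)}(\,\cdot\,;J)\big](x).
\end{equation}
We order the types lexicographically, so that each source involves only earlier types. Along
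with properties 1--4, we prove by induction the bound $\Wb_n^{(g)}\prec\prod_iw(x_i)$.

Fix a type $(g,n)\neq(0,1)$, assume all this for the earlier types other than $(0,1)$, and write
$Q$ for the source of type $(g,n)$. Apply Proposition \ref{comm} to the family in which the
functions of type $(g,n)$ and later are set to zero. For this family, $E=Q$ in type $(g,n)$.

If $n\ge2$, take $|J|=n-2$ in \eqref{key}. Every $E$ on the right-hand side has an earlier type.
It thus lies in $\PP$, except for $U$, which can occur only under $\T$. By \eqref{deg},
\begin{equation}\label{two}
D_yQ(x;y,J)\equiv D_xQ(y;x,J).
\end{equation}
If $n=1$, take $J=\emptyset$. Every $E$ occurring in $T$ has smaller $g$ and lies in $\PP$, so
\begin{equation}\label{one}
D_yE^{(g)}(x;y)-D_xE^{(g)}(y;x)\equiv\T Q .
\end{equation}

\subsubsection*{Step 1. Size and periods of the source}

Suppose that $(g,n)\neq(0,2)$. From $w^2\le\ang x^{-1}$ and Lemma \ref{diff} we get
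\begin{equation}\label{Qbound}
Q(x;J)\prec\ang x^{-1}\prod_{x_j\in J}w(x_j).
\end{equation}
Let $\gamma$ be an $\A$-cycle or a small circle around a root. If $n\ge2$, then
\begin{equation}\label{Qper}
\int_\gamma Q(x;y,J)\,dy=0 .
\end{equation}
Indeed, one term of \eqref{Q} is the $y$-derivative of a function which tends to zero at the ends
of $\gamma$, if there are any. In each of the other terms, $y$ occurs only as an argument of
earlier correlators with at least two variables.

In type $(0,2)$ we have $Q(x;y)=(\nu_xY)(y)$. This is $\prec\ang x^{d-2}$, locally uniformly in
$y$. Replacing $Y$ by $Y-\sigma V'/2$ changes $Q$ by an element of $\PP$, which affects neither
$RQ$ nor $\partial_x^{d-1}Q$. With $\sigma=\eta(y)$, Lemma \ref{diff} gives the bound
$\ang x^dw(x)w(y)$. With $\sigma=-1$ we get \eqref{Qper}, because $\omega\to0$ in the physical
sheet.

\subsubsection*{Step 2. There are no logarithms}

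We claim that $\Res_{x=s}\psi^2(x)\,Q=0$ at every root $s$. In type $(0,2)$ this is clear, since
$\psi^2Y$ is entire.

For the other types with $n\ge2$, put $\rho(y)=\Res_{x=s}\psi^2(x)\,Q(x;y,J)$. By Step 1,
$\rho\in\HH$. Multiply \eqref{two} by $\psi^2(x)$ and take the residue at $x=s$. Since
$\psi^2D_x(\cdots)$ is an $x$-derivative, we obtain $D\rho\in\PP$. Hence $\rho=0$ by Lemma
\ref{uniq}.

Now let $n=1$. Choose a second solution $\varphi$ of the Schr\"odinger equation with
$\hbar(\psi'\varphi-\psi\varphi')=1$, and put $\chi=\psi\varphi$. For any $f$ we have
$\chi Df=\hbar(\chi f)'+f$, so that
$$
\Res_s\chi Df=\Res_sf .
$$
Apply $\Res_{x=s}\Res_{y=s}\psi^2(x)\chi(y)$ to \eqref{one}. All terms are holomorphic on
$\Omega^2$, so the residues can be taken in either order. The polynomial terms and the term
$D_xE^{(g)}(y;x)$ give zero. So does $D_yE^{(g)}(x;y)$, because in our truncated family
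$$
E^{(g)}(x;y)=\Wb^{(g-1)}(x,x,y)+2\sum_{h=1}^{g-1}\Wb^{(h)}(x)\,\Wb^{(g-h)}(x,y)
$$
has no residue in $y$. Only the term $\T Q$ remains. Write $a=\psi^2$, integrate by parts, and
take the $y$-circle inside the $x$-circle. This gives
\begin{align*}
0&=\Res_{x=s}\Res_{y=s}\big(a'(x)\chi(y)-a(x)\chi'(y)\big)\frac{Q(x)-Q(y)}{x-y}\\
&=\Res_s\,(a\chi'-a'\chi)\,Q=-\frac1\hbar\,\Res_s\psi^2Q ,
\end{align*}
which is the claim.

\subsubsection*{Step 3. The new correlator}

By Steps 1 and 2, Lemma \ref{exist} applies to $Q$. The function $\Wb=\Wb_n^{(g)}$ defined by
\eqref{sol} is holomorphic on $\Omega^n$, because the integrals converge locally uniformly in $J$.
It satisfies the loop equation and the bound $\Wb\prec\prod_iw(x_i)$. In its first variable $x$,
it lies in $\HH$ and is $O(x^{-2})$. Its poles in $x$ have order bounded independently of $J$,
since this is true of $Q$.

This finishes the case $n=1$. For $n\ge2$, the loop equation gives
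\begin{equation}\label{LW}
\Lambda_x\Wb(x,y,J)=-\partial_x^{d-1}Q(x;y,J).
\end{equation}
Let $\gamma$ be as in Step 1. By Fubini's theorem, $x\mapsto\int_\gamma\Wb(x,y,J)\,dy$ lies in
$\HH$. By \eqref{LW} and \eqref{Qper} it is annihilated by $\Lambda$, so it is zero. Thus $\Wb$
lies in $\HH$ in the variable $y$ too, and has no residues in $y$.

\subsubsection*{Step 4. Symmetry}

Like $Q$, the function $\Wb(x,y,J)$ is symmetric in $(y,J)$. Put
$A(x,y)=\Wb(x,y,J)-\Wb(y,x,J)$. By \eqref{LW} and \eqref{two},
$$
\Lambda_x\Lambda_yA=-\partial_x^{d-1}\partial_y^{d-1}\big(D_yQ(x;y,J)-D_xQ(y;x,J)\big)=0 .
$$
For fixed $y$, the function $\Lambda_yA$ lies in $\HH$ as a function of $x$, by Cauchy's formula in
$y$. Lemma \ref{uniq} gives $\Lambda_yA=0$, and a second application gives $A=0$.

Every property proved in one variable now holds in all of them. In particular, Laurent expansion
shows that $\Wb$ is jointly meromorphic. The induction is complete.

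\subsection{Recovering the recursion}

It remains to show that the functions \eqref{sol} are those defined by \eqref{K} and \eqref{rec}.

Fix $x\in\Omega_0$. The map $r\mapsto Rr(x)$ is integration against a finite measure, carried by
finitely many paths in $\Omega_0$. Indeed, $\psi^2$ decays exponentially in the small sectors. On
the ends of an $\A$-cycle, estimate \eqref{desc} of the appendix gives
$|\psi(t)|^{-2}\int_{\infty_0}^t|\psi^2(t')\,dt'|=O(|t|^{-d})$, and $d\ge2$ whenever there is such
a cycle. The paths are at distance $\ge c\ang z$ from any point $z$ on or inside a contour
$\CC_i$. Hence $K(x,z)$ is holomorphic and $O(1/z)$ on and inside each $\CC_i$.

\paragraph{The Bergman kernel.}
Let $f(x)=1/(2(x-z)^2)$. Then $\widehat{Df}=f$ and all $\ell_\alpha(Df)$ vanish, so $RDf=f$.
Moreover,
$$
-\frac12\,\partial_z\big(2Y(z)-\hbar\partial_z\big)\frac1{z-x}
=\partial_z\frac{Y(z)}{x-z}-\frac\hbar{(x-z)^3}=Df(x)-Q^{(0)}(x;z).
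$$
Applying $R$ gives $B=f+\Wb_2^{(0)}$.

\paragraph{The other types.}
The closure of $\Omega_0$ is admissible, and $Q=O(1/z)$ there by \eqref{Qbound}. So for
$t\in\Omega_0$, Cauchy's formula reads
$$
-Q(t;J)=\frac1{2i\pi}\oint_\CC\frac{Q(z;J)}{z-t}\,dz .
$$
Apply $R$ in the variable $t$. The double integral converges absolutely, and we obtain
$$
\Wb^{(g)}(x,J)=\frac1{2i\pi}\oint_\CC K(x,z)\,Q(z;J)\,dz .
$$
The bracket in \eqref{rec} exceeds $Q(z;J)$ by
$$
\sum_{x_j\in J}\partial_{x_j}\frac{\Wb^{(g)}(J)}{z-x_j},
$$
with the additional term $1/(2(z-x_1)^2(z-x_2)^2)$ in type $(0,3)$. This excess is holomorphic and
$O(1/z)$ inside each $\CC_i$, so its integral against $K$ is zero. Thus our functions satisfy
\eqref{rec}, with convergent integrals. Since \eqref{rec} determines each correlator from earlier
ones, Theorem \ref{main} is proved.\hfill$\square$

\section{Conclusion}

The properties of the correlators of \cite{CEM} rest on the injectivity of $\partial^{d-1}D$ on
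normalized functions and on the commutator \eqref{vir}. Differentiating the resulting identity
gives symmetry, and taking its residues against $\psi^2$ and $\psi\varphi$ removes the logarithms.
The polynomial $U$ enters this algebra only through the degree count \eqref{deg}. We have not
discussed the Rauch formula, the deformation theory or the free energies of \cite{CEM}, none of
which is needed for the theorem.

\appendix
\section{Appendix: proof of lemmas \ref{exist} and \ref{diff}}\label{app}

\subsubsection*{Proof of lemma \ref{exist}}

Since $\psi^2r$ has no residues, $\hat r$ is holomorphic on $\Omega$, and $D\hat r=r$. Bounds on
compact subsets of $\Omega$ are clear, so we work far from the origin.

Call a path {\it descending} if $\eta\,{\rm Re}\,du\le-c\,|du|$ along it, for a fixed $c>0$. Let
$\mu$ be any power of $\ang x$. On an admissible set, \eqref{Yasym} gives
$$
d\log(|\psi|^2\mu)=\eta\,{\rm Re}\,du+O(1/|x|)\,|du| ,
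$$
and $|du|$ is comparable to $\ang x^d|dx|$. Along a descending path in such a set,
$|\psi|^2\mu$ therefore decays exponentially in the arclength $\int|du|$. If the path starts at
$x$, this gives
\begin{equation}\label{desc}
\int|\psi(t)|^2\,\ang t^d\mu(t)\,|dt|\le C\,|\psi(x)|^2\mu(x).
\end{equation}

In a closed subsector of a large sector, the radial segment from $x$ inward to a fixed circle is
descending. The rest of the path from $\infty_0$ contributes a bounded amount, while
$|\psi|^2\mu\to\infty$. Thus $\hat r=O(\mu)$ there. In particular the $\ell_\alpha(r)$ converge.

Put $r_1=r-\sum_\alpha\ell_\alpha(r)h_\alpha$. It obeys the same kind of bound as $r$, all
$\ell_\alpha(r_1)$ vanish, and $Rr=\hat r_1$. So $DRr-r\in\PP$, the $\A$-periods of $Rr$ vanish,
and $Rr=O(\mu)$ in closed subsectors of large sectors.

Let $S_k$ be small. Because $\ell_\alpha(r_1)=0$ for $\alpha>\genus$, the base point $\infty_0$ in
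$\hat r_1$ may be replaced by $\infty_k$. The variable $\zeta=-\eta u$ maps $\hat S_k$ conformally
onto $|\arg\zeta|<3\pi/2$. Let $\theta>0$ be small. For $|\arg\zeta|\le3\pi/2-2\theta$, consider
the half-line $\zeta+\tau e^{\pm i(\pi/2-\theta)}$, $\tau\ge0$, where the sign is that of
$\arg\zeta$. It is descending, stays in the same closed sector, keeps a distance
$\ge|\zeta|\sin\theta$ from the origin, and ends in $S_k$. So \eqref{desc} gives $Rr=O(\mu)$ on
closed subsectors of $\hat S_k$.

Outside a disc, any admissible set is covered by finitely many subsectors of these two kinds.
All the estimates are linear in the bound for $r$ on the paths used, and those paths lie in one
admissible set.\hfill$\square$

\subsubsection*{Proof of lemma \ref{diff}}

Given an admissible $\Gamma$, choose $\theta>0$ so small that the closed discs
$|t-y|\le\theta\ang y$, $y\in\Gamma$, lie in one admissible set. Let $\|f\|_y$ be the maximum of
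$|f|$ on such a disc, and put $m=\ang x+\ang y$. For $x,y\in\Gamma$ we have
$$
|(\nu_xf)(y)|\le C\Big(\frac{|f(x)|}{m^2}+\frac{\|f\|_y}{m\ang y}\Big).
$$
Indeed, if $|x-y|\ge\theta\ang y/2$, then $|x-y|\ge cm$, and we apply Cauchy's estimate to $f'(y)$ in
$$
(\nu_xf)(y)=\frac{f(x)-f(y)}{(x-y)^2}-\frac{f'(y)}{x-y}.
$$
Otherwise $m\le C\ang y$, and we integrate over the boundary of the disc:
$$
(\nu_xf)(y)=\frac1{2i\pi}\oint\frac{f(t)\,dt}{(t-x)(t-y)^2}.
$$

If $f\prec w$, both terms of the bound are $O(\ang x^{-1}w(y))$, because
$m^2\ge\ang x^{1/2}\ang y^{3/2}$.

If $f=Y-\sigma V'/2$ and $\eta(y)=\sigma$, then $\|f\|_y=O(\ang y^{-1})$ by \eqref{Yasym}. So the
second term is $O(\ang x^{-1}\ang y^{-2})$, and so is the first when $\eta(x)=\sigma$. When
$\eta(x)=-\sigma$, the first term is $O(\ang x^dm^{-2})$, and $m^{-2}\le w(x)w(y)$ because the two
exponents add up to $-2$. In all cases we get $O(\ang x^dw(x)w(y))$.\hfill$\square$

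\begin{thebibliography}{99}

\bibitem{ABCO} J.~E.~Andersen, G.~Borot, L.~O.~Chekhov, N.~Orantin,
The ABCD of topological recursion, arXiv:1703.03307.

\bibitem{AMOS} H.~Awata, Y.~Matsuo, S.~Odake, J.~Shiraishi,
Collective field theory, Calogero--Sutherland model and generalized matrix models,
Phys. Lett. B 347 (1995) 49--55.

\bibitem{BBCC} G.~Borot, V.~Bouchard, N.~K.~Chidambaram, T.~Creutzig,
Whittaker vectors for $\mathcal W$-algebras from topological recursion, arXiv:2104.04516.

\bibitem{CEM} L.~Chekhov, B.~Eynard, O.~Marchal,
Topological expansion of the Bethe ansatz, and quantum algebraic geometry, arXiv:0911.1664.

\bibitem{CEM2} L.~Chekhov, B.~Eynard, O.~Marchal,
Topological expansion of the $\beta$-ensemble model and quantum algebraic geometry in the
sectorwise approach, Theor. Math. Phys. 166 (2011) 141--185, arXiv:1009.6007.

\bibitem{CER} L.~Chekhov, B.~Eynard, S.~Ribault,
Seiberg--Witten equations and non-commutative spectral curves in Liouville theory,
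arXiv:1209.3984.

\bibitem{Eyn} B.~Eynard,
Topological expansion for the 1-hermitian matrix model correlation functions,
arXiv:hep-th/0407261.

\bibitem{EM} B.~Eynard, O.~Marchal,
Topological expansion of the Bethe ansatz, and non-commutative algebraic geometry,
arXiv:0809.3367.

\bibitem{EO} B.~Eynard, N.~Orantin,
Invariants of algebraic curves and topological expansion,
Commun. Number Theory Phys. 1 (2007) 347--452.

\bibitem{HS} P.~F.~Hsieh, Y.~Sibuya,
On the asymptotic integration of second order linear ordinary differential equations with
polynomial coefficients, J. Math. Anal. Appl. 16 (1966) 84--103.

\bibitem{KS} M.~Kontsevich, Y.~Soibelman,
Airy structures and symplectic geometry of topological recursion, arXiv:1701.09137.

\bibitem{Osu} K.~Osuga,
Refined topological recursion revisited: properties and conjectures, arXiv:2305.02494.

\bibitem{Sib} Y.~Sibuya,
{\it Global theory of a second order linear ordinary differential equation with a polynomial
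coefficient}, North-Holland Math. Studies 18, 1975.

\end{thebibliography}

\end{document}
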